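\documentclass[11pt]{amsart}
\usepackage[text={450pt,575pt},headheight=9pt,centering]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\roman*)}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\gp}{{\mathrm{gp}}}
\newcommand{\can}{{\mathrm{int}}}
\newcommand{\tf}{{\mathrm{tf}}}
\newcommand{\sat}{{\mathrm{sat}}}
\newcommand{\Se}[1]{(\mathrm S_{#1})}
\newcommand{\tl}{\widetilde\lambda}
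\newcommand{\tm}{\widetilde\mu}
\newcommand{\tb}{\widetilde b}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Polyhedra, depth, and universal extensions of semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altmann, Constantinescu, and Filip constructed an initial co-Cartesian extension for the pair of semigroups associated to a rational polyhedron. We extend their theorem to all free pairs, with no condition on rank, saturation, or torsion, and we allow non-cancellative extensions. For Cohen--Macaulay pairs we present the initial object by generators and relations attached to the vertices, edges, and two-faces of a polyhedron, and we find the weakest Serre conditions under which this holds. Every nonzero finitely generated, positively graded semigroup is the base of the initial extension of a three-dimensional lattice polytope. Finally, saturated pairs also have an initial saturated extension.
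\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about a universal property for pairs of commutative semigroups. The objects are combinatorial, but the questions, and one of the proofs, come from deformation theory. A free pair $T\subseteq S$ gives a flat family $\Spec k[S]\to\Spec k[T]$, and its co-Cartesian extensions are further monomial families with the same special fibre.

\subsection{The pair of a polyhedron}
A rational polyhedron $P\subseteq N_\RR$ defines the semigroup $S=\cone(P)^\vee\cap(M\oplus\ZZ)$ and the ray $T=\NN R$, where $R=[0,1]$. Building on \cite{Alt}, Altmann, Constantinescu, and Filip proved that this pair has an initial co-Cartesian extension $(\widetilde T,\widetilde S)$, see \cite[Theorem~8.2]{ACF1}. They construct $\widetilde T$ inside a vector space with one coordinate for each vertex and each compact edge of $P$.

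An initial object is announced for all finitely generated free pairs in \cite[Theorem~3.8]{ACF1}. The construction and the proof, however, have three restrictions:
\begin{enumerate}
\item $T$ is a ray with a primitive generator,
\item $S$ is saturated,
\item the competing extensions are cancellative and torsion free.
\end{enumerate}
Generators of $\widetilde T$ and relations among them were studied in \cite{ACF2}. More recently, Filip \cite{Fil} used Gr\"obner bases to construct the universal equivariant deformation of $(\Spec\mathbb C[S],V(\chi^R))$. Both papers keep (i) and (ii). We remove all three restrictions.

\subsection{Arbitrary free pairs}
Extensions are described by symmetric $2$-cocycles, so a universal cocycle yields an initial object for every free pair (Theorem~\ref{th:exist}). We call its base $U$. It is finitely generated in the discrete setup (Proposition~\ref{prop:fg}), and for a polyhedron $\widetilde T$ is its largest torsion free quotient.

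This first step adapts known ideas. Universal cocycles were used by Tonini \cite{Ton} and Ahlqvist \cite{Ahl} for finite groups, and by Olsson \cite{Ols} for lattices. Our finite set of generators parallels the local coordinates on toric Hilbert schemes \cite{PS,SST}. What these constructions do not provide is a description of $U$ through the faces of a polyhedron, which is the substance of \cite{ACF1}.

\subsection{Passing to the two-skeleton}
Every finitely generated, cancellative, pointed free pair determines a polyhedron $P$ and a special fibre $X$. Each face $F$ of $P$ has its own universal semigroup $U_F$. With no further hypothesis, $U$ is the colimit of the $U_F$ over the subcomplex spanned by the faces along which $X$ has depth at most two (Theorem~\ref{th:descent}). The model for this is Schlessinger's comparison of the deformations of a singularity with those of an open subset \cite{Sch}. A comultiplication argument brings the comparison down from algebras to semigroups.

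Our main result is Theorem~\ref{th:main}. If $X$ satisfies Serre's condition $\Se3$, then $U$ has an explicit presentation, with generators attached to the vertices and compact edges of $P$ and relations attached to the compact faces of dimension at most two. This covers all Cohen--Macaulay pairs, hence all saturated ones, with $T$ of any rank. For the cancellative initial object, $\Se2$ suffices.

One would like such a presentation for all pairs, but this is false. Neither Serre condition can be lowered, and in general not even the proper faces of $P$ together determine $U$ as a colimit, see Subsection~\ref{ssec:sharp}.

\subsection{The shape of the initial object}
The structure of $\widetilde T$ is asked for in \cite[Question~7.8]{ACF1}. We determine exactly which semigroups occur: every nonzero finitely generated semigroup with a positive grading equals $U$ for some three-dimensional lattice polytope, and dimension three is minimal (Theorem~\ref{th:realize}). A related universality theorem, for saturated semigroups and tropical maps to spaces of unbounded dimension, is due to Corrigan, Nabijou, and Simms \cite{CNS}.

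In particular, the initial extension of a saturated pair need not be saturated. We show in Theorem~\ref{th:toric} that the saturated extensions nevertheless have an initial object of their own.

\section{Free pairs and cocycles}\label{sec:cocycles}

\subsection{Extensions}
All semigroups are commutative and contain $0$, but they need not be cancellative. A semigroup is \emph{pointed} if $0$ is its only invertible element. We write $A^\gp$ for the group of $A$, and $A^\can$ and $A^\tf$ for the images of $A$ in $A^\gp$ and in $A^\gp/\text{torsion}$. We call $A$ \emph{torsion free} if $A=A^\tf$. A homomorphism has \emph{trivial kernel} if it sends no nonzero element to $0$.

\begin{definition}
Let $T\subseteq S$ with $T$ pointed, and put $\partial_TS:=S\setminus\big(S+(T\setminus\{0\})\big)$. The pair $(T,S)$ is \emph{free} if $0\in\partial_TS$ and the addition map $\partial_TS\times T\to S$ is bijective.

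A \emph{co-Cartesian extension}, or just \emph{extension}, of a free pair $(T,S)$ is a free pair $(A,E)$ with a homomorphism of pairs $\pi:(A,E)\to(T,S)$ that has trivial kernel and maps $\partial_AE$ bijectively onto $\partial_TS$. We call $A$ its \emph{base}. Morphisms are homomorphisms of pairs over $(T,S)$.
\end{definition}

For cancellative semigroups this agrees with \cite[Definition~3.1]{ACF1}, where the freeness of $(A,E)$ is automatic by \cite[Proposition~3.3]{ACF1}. As there, the \emph{discrete setup} means that $T$ and $S$ are finitely generated, cancellative, and pointed. We allow $S^\gp$ to have torsion.

Let $Q:=S/T$ be the quotient obtained by identifying $s$ with $s+t$ for all $t\in T$. Each $q\in Q$ has a unique representative $b(q)\in\partial_TS$, and
\[
b(p)+b(q)=b(p+q)+\lambda(p,q)\qquad\text{with }\lambda(p,q)\in T.
\]
The map $\lambda$ is a \emph{cocycle}, that is, a map $\kappa$ from $Q\times Q$ to a semigroup $A$ satisfying
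\begin{equation}\label{eq:cocycle}
\kappa(0,q)=0,\quad \kappa(p,q)=\kappa(q,p),\quad
\kappa(p,q)+\kappa(p+q,r)=\kappa(p,q+r)+\kappa(q,r).
\end{equation}
Conversely, a cocycle turns $Q\times A$ into a semigroup $Q\times_\kappa A$ with
$(p,a)+(q,a')=(p+q,\,a+a'+\kappa(p,q))$.

\begin{lemma}\label{lem:dictionary}
Extensions of $(T,S)$ correspond to homomorphisms $\pi:A\to T$ with trivial kernel, together with a cocycle $\kappa$ such that $\pi\kappa=\lambda$. Morphisms correspond to homomorphisms $f:A\to A'$ over $T$ with $f\kappa=\kappa'$.
\end{lemma}

\begin{proof}
Given $(A,E)$, let $\beta(q)\in\partial_AE$ be the element over $b(q)$. By freeness we have $\beta(p)+\beta(q)=\beta(p+q)+\kappa(p,q)$ for a unique cocycle $\kappa$. It lifts $\lambda$, and $E=Q\times_\kappa A$. Conversely, $(q,a)\mapsto b(q)+\pi(a)$ makes $(A,Q\times_\kappa A)$ an extension. A morphism sends $\beta(q)$ to some $\beta'(q)+a'$ with $\pi(a')=0$, so $a'=0$. Hence it is determined by its restriction $f$ to $A$, and additivity means $f\kappa=\kappa'$.
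\end{proof}

We keep the letter $\beta$ for the boundary elements of an extension. Replacing $\kappa$ by $f\kappa$ is called \emph{base change} along $f$.

\subsection{The initial object}

\begin{definition}
Let $U=U(T,S)$ be the semigroup generated by symbols $\tl(p,q)$, for $p,q\in Q$, subject to \eqref{eq:cocycle} and to
\[
\tl(p,q)=0\quad\text{whenever}\quad\lambda(p,q)=0.
\]
Let $\pi:U\to T$ send $\tl(p,q)$ to $\lambda(p,q)$. We put $\widetilde S:=Q\times_{\tl}U$ and $\tb(q):=(q,0)$.
\end{definition}

\begin{theorem}\label{th:exist}
For every free pair $(T,S)$, the pair $(U,\widetilde S)$ is an initial object in the category of extensions. If $S$ is cancellative, then its base change to $U^\can$ is initial among the cancellative extensions. If $S$ is torsion free, then its base change to $U^\tf$ is initial among the torsion free ones.
\end{theorem}

\begin{proof}
Every nonzero generator of $U$ has nonzero image in $T$, and $T$ is pointed. So $\pi$ has trivial kernel, and $(U,\widetilde S)$ is an extension. The cocycle $\kappa$ of any extension $(A,E)$ vanishes wherever $\lambda$ does. Thus there is a unique $f:U\to A$ with $f\tl=\kappa$, and it lies over $T$.

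If $S$ is cancellative, then so is $Q$, and $E$ is cancellative if and only if $A$ is. In that case the kernel of $E^\gp\to S^\gp$ lies in $A^\gp$. So, for torsion free $S$, the semigroup $E$ is torsion free if and only if $A$ is. The last two claims follow.
\end{proof}

We call $f$ the \emph{classifying map} of $(A,E)$.

Now assume the discrete setup, and fix a homomorphism $\deg:S\to\NN$ with trivial kernel. Choose $q_1,\dots,q_r\in Q$ such that $T$ and the $b(q_i)$ generate $S$. For $m\in\NN^r$ put $|m|:=\sum m_iq_i$, and define $e(m)\in U$ by
\[
\textstyle\sum_i m_i\tb(q_i)=\tb(|m|)+e(m).
\]
Call $m$ \emph{independent} if $\sum m_ib(q_i)\in\partial_TS$. This is equivalent to $e(m)=0$. Every boundary element is a sum of the $b(q_i)$, so for each $q\in Q$ we may choose an independent $n(q)$ with $|n(q)|=q$. Let $\Lambda\subseteq\ZZ^r$ be spanned by the differences $m-m'$ of independent vectors with $|m|=|m'|$.

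\begin{proposition}\label{prop:fg}
There are finitely many minimal dependent vectors $m^1,\dots,m^l$, and the $e(m^j)$ generate $U$. Moreover, $\widetilde S^\gp=\ZZ^r/\Lambda$, and $U^\can$ is the subsemigroup generated by the classes of $m^j-n(|m^j|)$.
\end{proposition}

\begin{proof}
Finiteness is Dickson's lemma. We have $e(m+m')=e(m)+e(m')+\tl(|m|,|m'|)$. This gives
\[
\tl(p,q)=e\big(n(p)+n(q)\big)\qquad\text{and}\qquad e(m^j+m')=e(m^j)+e\big(n(|m^j|)+m'\big).
\]
By the first formula the $e(m)$ generate $U$. By the second, and induction on $\deg\pi e(m)$, the $e(m^j)$ suffice.

Sending the $i$-th unit vector to $\tb(q_i)$ defines a surjection $\ZZ^r/\Lambda\to\widetilde S^\gp$. The cocycle $n(p)+n(q)-n(p+q)\in\ZZ^r/\Lambda$ vanishes wherever $\lambda$ does, so it defines $\varphi:U\to\ZZ^r/\Lambda$. Then $\tb(q)+u\mapsto n(q)+\varphi(u)$ induces a left inverse of our surjection. Under it, $e(m^j)$ corresponds to $m^j-n(|m^j|)$.
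\end{proof}

\begin{example}\label{ex:veronese}
Let $S=\{[x,y]\in\NN^2: n\mid x+y\}$, and let $T$ be generated by $[n,0]$ and $[0,n]$. The boundary consists of $0$ and the $[i,n-i]$ with $0<i<n$. Thus $Q=\ZZ/n$, and $\lambda(i,j)\neq0$ for all $i,j\neq0$. So $U$ is the semigroup of the universal cocycle on $\ZZ/n$ from \cite{Ton,Ahl}, and it has rank $n-1$.
\end{example}

\subsection{Reduction to a ray}\label{ssec:ray}
Fix a field $k$. The \emph{special fibre} of a pair in the discrete setup is
\[
X:=\Spec k[S]\big/\big(\chi^t: t\in T\setminus\{0\}\big).
\]
Both $U$ and $X$ depend only on $Q$ and on the zero set of $\lambda$. Put $S':=Q\times_{\deg\lambda}\NN$. Then $(\NN,S')$ is a free pair in the discrete setup, it has the same $U$ and the same $X$, and $(T,S)$ is one of its extensions. It is therefore enough to compute $U$ when $T$ is a ray. The price is that $S'$ may have torsion or fail to be saturated, even if $S$ is torsion free and saturated.

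The Cohen--Macaulay property survives, because it can be read off from $X$. If $k[S]$ is Cohen--Macaulay, then so is the fibre $X$ of the flat map $k[T]\to k[S]$, see \cite[Theorem~23.3 and its corollary]{Mat}. By \cite{Hoc}, this applies whenever $S$ is torsion free and saturated.

\section{Localizing along faces}\label{sec:local}

In this section and the next, $S$ is finitely generated and cancellative, $R\in S$ is not invertible, and $T=\NN R$ is identified with $\NN$. We do not ask $S$ to be pointed, so everything applies to its localizations as well. We refer to $\pi:U\to\NN$ as the \emph{degree}.

\subsection{The polyhedron}
Put $M:=S^\gp/\ZZ R$. Two elements of $S^\gp$ with the same class in $M$ differ by an integer, so they can be compared. Define
\[
P:=\{a\in\Hom(S,\RR_{\geq0}):\pair{a,R}=1\}.
\]
This is a rational polyhedron with at least one vertex. Its faces are always understood to be nonempty. For a face $F$ put
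\[
G_F:=\{s\in S:\pair{F,s}=0\},\qquad S_F:=S-G_F\subseteq S^\gp,\qquad Q_F:=S_F/T\subseteq M.
\]
We use the usual duality between the faces of a semigroup and of its dual cone \cite[Chapter~I]{Ogu}. The $G_F$ are exactly the faces of $S$ not containing $R$, and $\rank G_F=\rank M-\dim F$. We have $S_P=S$, and the polyhedron of $S_F$ is $F$. If $F$ is compact, then $G_F$ and $R$ lie in no common proper face of $S$, so $Q_F=M$. The group $G_F^\gp$ embeds into $M$.

Any point of $F$ is non-negative on $S_F$ and equals $1$ on $R$. So each $q\in Q_F$ has a least representative $b_F(q)\in S_F$, and $(\NN,S_F)$ is free. Let $\lambda_F$ be its cocycle and $U_F:=U(\NN,S_F)$. We have $b_F(q+g)=b_F(q)+g$ for $g\in G_F^\gp$. Hence
\begin{equation}\label{eq:large}
b_F(q)+g=b(q+g)\qquad\text{for all large }g\in G_F,
\end{equation}
where ``large'' means lying in a suitable translate $g_0+G_F$.

\begin{lemma}\label{lem:localize}
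For every extension $(A,E)$ of $(\NN,S)$ there is an extension $(A,E_F)$ of $(\NN,S_F)$ with a homomorphism $E\to E_F$ that is the identity on $A$ and lifts $S\subseteq S_F$. These data are unique up to unique isomorphism.
\end{lemma}

\begin{proof}
The cocycle of $E$ vanishes wherever $\lambda$ does. So $\beta$ is additive on $G_F$, and by \eqref{eq:large} we have $\beta(q+g)+\beta(g')=\beta(q+g+g')$ for large $g$ and all $g'\in G_F$. Let $E_F$ arise from $E$ by inverting $\beta(G_F)$. Its fibre over $q\in Q_F$ is the direct limit of the sets $\beta(q+g)+A$, and the transition maps are bijective for large $g$. So this fibre is freely generated over $A$ by $\beta_F(q):=\beta(q+g)-\beta(g)$, which lies over $b_F(q)$. Thus $(A,E_F)$ is an extension.

Let $E\to E'$ be another solution. For $g\in G_F$ it sends $\beta(g)$ to the boundary element over $g$, which is invertible because $\lambda_F(g,-g)=0$. So it factors uniquely through a morphism of extensions $E_F\to E'$ that is the identity on $A$. By Lemma~\ref{lem:dictionary} this is an isomorphism.
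\end{proof}

By uniqueness, localization is transitive and commutes with base change. For $F'\leq F$, localizing the initial extension of $S_F$ gives a classifying map $U_{F'}\to U_F$. So the $U_F$ form a diagram over the faces of $P$, ending in $U_P=U$. We use the same symbol for an element and for its images.

The localization map sends $\tb_F(q)$ to $\tb_{F'}(q)+\tm_{F,F'}(q)$, where $\tm_{F,F'}(q)\in U_F$ has degree $b_F(q)-b_{F'}(q)$. In particular, it vanishes if $b_F(q)=b_{F'}(q)$. Transitivity and additivity give
\begin{align}
\tm_{F,F''}(q)&=\tm_{F,F'}(q)+\tm_{F',F''}(q),\label{eq:trans}\\
\tl_F(p,q)+\tm_{F,F'}(p+q)&=\tm_{F,F'}(p)+\tm_{F,F'}(q)+\tl_{F'}(p,q).\label{eq:add}
\end{align}
By the construction in Lemma~\ref{lem:localize}, for large $g,g'\in G_{F'}$ we also have
\begin{equation}\label{eq:explicit}
\tm_{F,F'}(q)=\tl_F(q,g)\qquad\text{and}\qquad\tl_{F'}(p,q)=\tl_F(p+g,q+g').
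\end{equation}

\subsection{The special fibre}
The scheme $X=\Spec k[S]/(\chi^R)$ has pure dimension $\rank M$. It has the affine open subsets $X_F:=\Spec k[S_F]/(\chi^R)$, and $\cO(X_F)$ is $M$-graded with basis $\chi^{b_F(q)}$, $q\in Q_F$. For $F'\leq F$, the restriction of $\chi^{b_F(q)}$ to $X_{F'}$ is nonzero if and only if $b_F(q)=b_{F'}(q)$.

For a point $x\in X$, the set $\{s\in S:\chi^s(x)\neq0\}$ is a face of $S$ not containing $R$. So it equals $G_{F_x}$ for a face $F_x$ of $P$, and $x\in X_F$ if and only if $F_x\leq F$. In particular $X_F\cap X_{F'}=X_{F\cap F'}$, which is empty if the faces are disjoint. The closure of $x$ lies in $\Spec k[G_{F_x}]$, hence
\begin{equation}\label{eq:dim}
\dim\cO_{X,x}\geq\dim F_x.
\end{equation}

Recall that $X$ satisfies $\Se j$ if $\depth\cO_{X,x}\geq\min\{j,\dim\cO_{X,x}\}$ for all $x$. For a closed subset $Z$, we have $\depth\cO_{X,x}\geq j$ for all $x\in Z$ if and only if $H^i_Z(X,\cO)=0$ for all $i<j$, see \cite[Theorem~3.8]{Har}. As $X$ is affine, the latter says that $\cO(X)\to\cO(X\setminus Z)$ is injective for $j=1$ and bijective for $j=2$. For $j=3$ it says that in addition $H^1(X\setminus Z,\cO)=0$.

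\subsection{Gluing}
A \emph{subcomplex} $\cF$ will be a set of faces of $P$ that is closed under taking faces and contains all vertices and edges. A \emph{local extension} over $\cF$ with base $A$ consists of extensions $(A,E_F)$ of $(\NN,S_F)$ for $F\in\cF$, with compatible localization maps $E_F\to E_{F'}$ for $F'\leq F$. A \emph{section of class $q\in Q$} is a compatible family of elements of the $E_F$ lying over $q$.

\begin{lemma}\label{lem:glue}
Suppose that for every $q\in Q$ there is an $F_q\in\cF$ with $b_{F_q}(q)=b(q)$, such that each element of $E_{F_q}$ over $q$ is the component of a unique section. Then the sections form an extension $(A,E)$ of $(\NN,S)$ whose localizations are the given $E_F$ with their given maps.
\end{lemma}

\begin{proof}
The graph of $P$ is connected, so all components of a section lie over the same element of $S^\gp$. Let $\beta(q)$ be the section with component $\beta_{F_q}(q)$. It lies over $b(q)$, and every section of class $q$ is $\beta(q)+a$ for a unique $a\in A$. So the sections form a semigroup $Q\times_\kappa A$ with $\kappa$ lifting $\lambda$. The projections to the $E_F$ are localization maps by the uniqueness in Lemma~\ref{lem:localize}.
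\end{proof}

\begin{theorem}\label{th:descent}
Let $\cF$ be a subcomplex containing $F_x$ for every $x\in X$ with $\depth\cO_{X,x}\leq2$. Then the natural map
\[
\iota:\colim_{F\in\cF}U_F\longrightarrow U
\]
is an isomorphism of semigroups. If $X$ satisfies $\Se3$, one may take the faces of dimension at most two.
\end{theorem}

\begin{proof}
The last sentence follows from \eqref{eq:dim}. Let $A$ be the colimit. Its degree map has trivial kernel, so $B:=k[A]$ is $\NN$-graded with $B_0=k$. Base change of the initial extensions along $U_F\to A$ gives a local extension $(E_F)$ over $\cF$. Fix $q\in Q$, and write $\beta_F(q)\mapsto\beta_{F'}(q)+\nu_{F,F'}$ for its localization maps.

\smallskip\noindent\emph{Step 1. Sections with coefficients in an algebra.}
Let $L_F$ be the free $B$-module on one generator $\beta_F(q)$ of degree $b_F(q)-b(q)$, and put $L_\emptyset:=0$. Multiplication by $\chi^{\nu_{F,F'}}$ defines graded maps $L_F\to L_{F'}$. Form the alternating \v Cech complex $C^\bullet$, where $C^i$ is the product of the $L_{F_0\cap\dots\cap F_i}$ over all $(i+1)$-element subsets of $\cF$. For a $B$-algebra $B'$, the module $H^0(C^\bullet\otimes_BB')$ consists of the families $(f_F)$ in $B'$ with
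\begin{equation}\label{eq:compatible}
f_{F'}=\chi^{\nu_{F,F'}}f_F\qquad\text{for all }F'\leq F.
\end{equation}

The complex $C^\bullet\otimes_BB/B_{>0}$ is the degree $q$ part of the \v Cech complex of the affine cover $(X_F)_{F\in\cF}$ of an open subset of $X$. All points outside this subset have depth at least three. So the complex has $H^1=0$, and its $H^0$ is one-dimensional, spanned by $\chi^{b(q)}$. In particular, there is an $F_q\in\cF$ with $b_{F_q}(q)=b(q)$.

Splitting off summands $B\xrightarrow{\sim}B$, we write $C^\bullet$ as the direct sum of a contractible complex and a graded free complex whose differentials vanish modulo $B_{>0}$. The latter has rank one in position $0$ and rank zero in position $1$. Let $f=(f_F)$ be its homogeneous generator in position $0$ that lifts $\chi^{b(q)}$. Then $f$ is a basis of $H^0(C^\bullet\otimes_BB')$ for every $B'$. The coefficient $f_{F_q}$ has degree zero, so it equals $1$. We have shown:
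\begin{equation}\label{eq:unique}
\text{over every $B$-algebra, a solution of \eqref{eq:compatible} is determined by its $F_q$-component.}
\end{equation}

\smallskip\noindent\emph{Step 2. The $f_F$ are monomials.}
Regard $B\otimes_kB$ as a $B$-algebra via $\Delta(\chi^a)=\chi^a\otimes\chi^a$. Both $(\Delta f_F)$ and $(f_F\otimes f_F)$ solve \eqref{eq:compatible}, and both have $F_q$-component $1$. By \eqref{eq:unique}, $\Delta f_F=f_F\otimes f_F$. Writing $f_F=\sum c_a\chi^a$, this means $c_a^2=c_a$ and $c_ac_{a'}=0$ for $a\neq a'$. So $f_F$ is zero or a monomial.

Now regard $k$ as a $B$-algebra via $\chi^a\mapsto1$. The constant family $1$ solves \eqref{eq:compatible}, so every $f_F$ maps to $1$. Hence $f_F=\chi^{a_F}$ for some $a_F\in A$, and $a_{F_q}=0$.

\smallskip\noindent\emph{Step 3. Conclusion.}
The elements $\beta_F(q)+a_F$ form a section. Together with \eqref{eq:unique}, this verifies the hypothesis of Lemma~\ref{lem:glue}. The resulting extension has a classifying map $\rho:U\to A$. Its localizations are the $E_F$, so $\rho\iota=\mathrm{id}_A$.

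By \eqref{eq:trans}, the family $(\chi^{\tm_{P,F}(q)})$ solves \eqref{eq:compatible} over $k[U]$, and its $F_q$-component is $1$. So $\tm_{P,F}(q)=\iota(a_F)$. This holds for every $q\in Q$. For $F=F_{p+q}$, equation \eqref{eq:add} reads
\begin{equation}\label{eq:generate}
\tl(p,q)=\tm_{P,F}(p)+\tm_{P,F}(q)+\tl_F(p,q).
\end{equation}
Thus $\iota$ is surjective as well.
\end{proof}

\section{Generators and relations}\label{sec:presentation}

\subsection{The presentation}
For a vertex $v$ we have $Q_v=M$, so $b_v(q)$ and $\lambda_v(p,q)$ are defined for all $p,q\in M$.

\begin{definition}\label{def:W}
Let $W$ be the semigroup with the following generators, for $p,q\in M$:
\[
\begin{array}{lll}
s_v(p,q)&\text{of degree }\lambda_v(p,q),&\text{for each vertex }v,\\[2pt]
t_{vw}(q)&\text{of degree }\max\{0,\,b_v(q)-b_w(q)\},&\text{for each ordered pair of adjacent vertices }v,w.
\end{array}
\]
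The relations are as follows.
\begin{enumerate}[label=\upshape(R\arabic*),start=0]
\item Every generator of degree zero equals $0$.
\item Each $s_v$ is a cocycle on $M$.
\item If $v,w$ are adjacent and $b_v(p+q)\geq b_w(p+q)$, then
\[
s_v(p,q)+t_{wv}(p)+t_{wv}(q)+t_{vw}(p+q)=s_w(p,q)+t_{vw}(p)+t_{vw}(q).
\]
\item If $v_1,\dots,v_n,v_{n+1}=v_1$ are the vertices of a compact two-face in cyclic order, then for all $q\in M$
\[
\textstyle\sum_i t_{v_iv_{i+1}}(q)=\sum_i t_{v_{i+1}v_i}(q).
\]
\end{enumerate}
\end{definition}

The relations are homogeneous, so $W$ has a degree map $W\to\NN$, and its kernel is trivial. By (R0) and (R1), $s_v$ factors through the finite group $M_v:=M/G_v^\gp$. By (R0) and (R2), $t_{vw}$ factors through the rank one group $M/G_{[v,w]}^\gp$.

\begin{theorem}\label{th:main}
\begin{enumerate}
\item If $X$ satisfies $\Se2$, then
\[
s_v(p,q)\mapsto\tl_v(p,q),\qquad t_{vw}(q)\mapsto\tm_{[v,w],w}(q)
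\]
defines a surjection $\iota:W\to U$, and it induces an isomorphism $W^\can\cong U^\can$.
\item If $X$ satisfies $\Se3$, then $\iota$ is an isomorphism.
\end{enumerate}
\end{theorem}

By Subsection~\ref{ssec:ray}, part (ii) computes the initial extension of every free pair in the discrete setup for which $k[S]$ is Cohen--Macaulay over some field. The proof occupies the next two subsections.

\subsection{Descending paths}
Fix $q\in M$. An edge path is \emph{descending} if $b_v(q)$ never increases along it. A \emph{top vertex} of a face $F$ is a vertex of $F$ at which $b_v(q)$ is maximal.

\begin{lemma}\label{lem:peak}
Assume $\Se2$. Let $q\in Q_F$, and let $v_0$ be a top vertex of $F$. Then $b_F(q)=b_{v_0}(q)$, and every vertex of $F$ is reached from $v_0$ by a descending path in $F$.
\end{lemma}

\begin{proof}
We always have $b_F(q)\geq b_v(q)$ for $v\in F$. By \eqref{eq:dim}, the points of $X_F$ outside all $X_v$ have positive depth. So $\chi^{b_F(q)}$ is nonzero on some $X_v$, which proves the first claim.

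Suppose that some vertex cannot be reached. Among these, choose $v_1$ with $b_{v_1}(q)$ maximal. Let $K$ be the set of vertices joined to $v_1$ by a path in $F$ along which $b_v(q)$ is constant. No vertex of $K$ can be reached. A neighbour of $K$ with a larger value could be reached, by the choice of $v_1$, and then so could $K$. Hence all neighbours of $K$ outside $K$ have smaller values.

By the first claim, $b_e(q)=b_{v_1}(q)$ for every edge $e$ of $F$ meeting $K$. Take the function $\chi^{b_{v_1}(q)}$ on the charts of the vertices and edges of $F$ that meet $K$, and $0$ on the charts of the other vertices and edges. These functions glue. The points of $X_F$ outside these charts have depth at least two, so the result extends to $X_F$. Being of degree $q$, the extension is a multiple of $\chi^{b_F(q)}$. It vanishes on $X_{v_0}$, so it is zero. But it is nonzero on $X_{v_1}$, a contradiction.
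\end{proof}

For a compact two-face, the lemma shows that its boundary splits into two descending paths from a top vertex to a common endpoint. By (R0), relation (R3) then says that the sums of the $t_{vw}(q)$ along these two paths agree.

\subsection{Proof of Theorem~\ref{th:main}}
\emph{Step 1. The map $\iota$ is well defined and surjective.}
By Lemma~\ref{lem:peak}, an edge $e=[v,w]$ has $b_e(q)=\max\{b_v(q),b_w(q)\}$. So $\iota$ preserves degrees and respects (R0). It clearly respects (R1). For (R2), we have $\tm_{e,v}(p+q)=0$. So \eqref{eq:add} for $v\leq e$ expresses $\tl_e(p,q)$, and substituting this into \eqref{eq:add} for $w\leq e$ gives the relation.

If $v_0,\dots,v_j$ is a descending path in $F$ starting at a top vertex, then \eqref{eq:trans} gives
\begin{equation}\label{eq:path}
\textstyle\tm_{F,v_j}(q)=\sum_{i=1}^j\iota\big(t_{v_{i-1}v_i}(q)\big).
\end{equation}
For a compact two-face $F$, this shows that both sides of (R3) have the same image. For $F=P$, it shows that all $\tm_{P,v}(q)$ lie in the image of $\iota$. Formula \eqref{eq:generate} holds with $F$ any top vertex of $P$ for $p+q$. So $\iota$ is surjective.

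\smallskip\noindent\emph{Step 2. A local extension over the vertices and edges.}
Let $A$ be $W$ or $W^\can$. For a vertex put $E_v:=M\times_{s_v}A$. For a compact edge $e=[v,w]$, let $E_e\subseteq E_v\times E_w$ consist of the elements $\beta_e(q)+a$ with $q\in M$ and $a\in A$, where
\[
\beta_e(q):=\big(\beta_v(q)+t_{wv}(q),\;\beta_w(q)+t_{vw}(q)\big).
\]
By (R2), $E_e$ is closed under addition. It is free over $A$, because one of $t_{vw}(q)$ and $t_{wv}(q)$ vanishes. As $\beta_e(q)$ lies over $b_e(q)$, it is an extension of $(\NN,S_e)$. For an unbounded edge $e$ with vertex $v$, we have $b_e=b_v$ on $Q_e$ by Lemma~\ref{lem:peak}, and we let $E_e$ be the part of $E_v$ over $Q_e$.

This is a local extension. A section of class $q\in Q$ is a family $(\beta_v(q)+a_v)$ such that
\begin{equation}\label{eq:potential}
a_w=a_v+t_{vw}(q)\qquad\text{for all adjacent $v,w$ with }b_v(q)\geq b_w(q).
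\end{equation}
By Lemma~\ref{lem:peak}, a section is determined by its component at a top vertex $v_0$. Suppose that for every $q\in Q$ the system \eqref{eq:potential} has a solution in $A$ with $a_{v_0}=0$. Then Lemma~\ref{lem:glue} yields an extension with localizations $E_v$ and $E_e$. Its classifying map $\rho:U\to A$ sends $\tl_v(p,q)$ to $s_v(p,q)$ and $\tm_{[v,w],w}(q)$ to $t_{vw}(q)$. So $\rho\iota$ is the projection $W\to A$.

\smallskip\noindent\emph{Step 3. Proof of {\upshape(i)}.}
Take $A=W^\can$. By (R3), the differences $t_{vw}(q)-t_{wv}(q)\in W^\gp$ form a cellular $1$-cocycle on the complex of compact faces of $P$. This complex is a deformation retract of $P$, hence contractible. So \eqref{eq:potential} has a solution in $W^\gp$ with $a_{v_0}=0$. Each $a_v$ is a sum of generators along a descending path, so it lies in $W^\can$. By Step~2, the surjection $W^\can\to U^\can$ has a left inverse.

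\smallskip\noindent\emph{Step 4. Proof of {\upshape(ii)}.}
Take $A=W$, and assume first that $\dim P\leq2$. If $P$ is not a polygon, then its compact edges form a path. We solve \eqref{eq:potential} by summing along the unique simple path from $v_0$, which is descending by Lemma~\ref{lem:peak}. If $P$ is a polygon, we sum along the two descending halves of its boundary, and the results agree at the common endpoint by (R3). By Step~2, $\iota$ is an isomorphism.

In general, let $W_F$ be the semigroup of Definition~\ref{def:W} for $S_F$. We have just shown $W_F\cong U_F$ for $\dim F\leq2$, compatibly with inclusions of faces. Each generator and each relation of $W$ belongs to a smallest face, which has dimension at most two. Thus, by Theorem~\ref{th:descent},
\[
W=\colim_{\dim F\leq2}W_F\cong\colim_{\dim F\leq2}U_F\cong U.
\]
This completes the proof.\qed

\subsection{The hypotheses are sharp}\label{ssec:sharp}
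Let $P=[0,5]^d$, and let $h$ be a function on its vertices with values in $\{1,2,3\}$. Define $S^h\subseteq\ZZ^d\times\frac12\ZZ$ as the set of all $[c,y]$ such that, for every vertex $v$,
\[
\pair{v,c}+y\geq\begin{cases}0&\text{if }y\in\ZZ,\\ h(v)+\frac12&\text{if }y\notin\ZZ.\end{cases}
\]
This semigroup is finitely generated, pointed, and torsion free. For $R=[0,1]$ its polyhedron is $P$, and $Q=M=\ZZ^d\times\ZZ/2$. We have
\[
b_v(c,0)=[c,-\pair{v,c}],\qquad b_v(c,1)=[c,-\pair{v,c}+h(v)+\tfrac12],\qquad b_F=\max_{v\in F}b_v.
\]
Moreover, $\lambda_v(p,q)=2h(v)+1$ if both classes are odd, and $\lambda_v(p,q)=0$ otherwise.

The formula for $b_F$ shows that $\cO(X)$ embeds into $\prod_v\cO(X_v)$. Each $X_v$ is the product of a torus and an Artinian scheme, so $X$ satisfies $\Se1$. The chart of an edge is the product of a torus and a curve without embedded points, so it is Cohen--Macaulay. We write $q_0:=(0,1)\in M$.

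\begin{example}[$\Se1$ does not suffice in (i)]
Let $d\geq2$. Put $h=2$ at two opposite vertices $u,u'$, and $h=1$ elsewhere. Let $h'$ agree with $h$ except that $h'(u)=3$.

The top vertices of a face for $(c,1)$ are found by first minimizing $c$ and then maximizing $h$. No proper face contains both $u$ and $u'$, so on proper faces $h$ and $h'$ give the same top vertices for every class. By \eqref{eq:add}, applied at a top vertex for $p+q$, the cocycles $\lambda_F$ have the same zero sets for $h$ and $h'$. By \eqref{eq:explicit}, the semigroup $A:=\colim_{F\neq P}U_F$ and its elements $\tm_{F,F'}(q)$ are also the same. So $A$ has a second degree map, coming from $h'$.

Take a vertex $w\neq u,u'$ and proper faces $F\ni u,w$ and $F'\ni u',w$. The elements $\tm_{F,w}(q_0)$ and $\tm_{F',w}(q_0)$ have $h'$-degrees $2$ and $1$, so they differ in $A^\gp$. In $U(\NN,S^h)$ both equal $\tm_{P,w}(q_0)$. Hence $A^\gp\to U^\gp$ is not injective, and no skeleton of bounded dimension works for all pairs.

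For $d=2$, the semigroup $W$ is also the same for $h$ and $h'$. So $t_{uw}(q_0)$ and $t_{u'w}(q_0)$ differ in $W^\gp$, although their prescribed images in $U$ agree.
\end{example}

\begin{example}[$\Se2$ does not suffice in (ii)]
Let $d=3$, and put $h=1$ at two opposite vertices. The other six vertices form a hexagonal cycle in the graph of $P$. Put $h=3$ at one of them, called $u$, and $h=2$ at the other five.

On each face, $h$ has the property that all vertices are reached from any top vertex by descending paths. For any class $(c,\varepsilon)$, every vertex of $P$ is reached by a descending path from the face where $c$ is minimal. So the conclusion of Lemma~\ref{lem:peak} holds for $P$ and all $q$. Consequently, a function of degree $q$ on the union of the vertex and edge charts is determined by its restriction to the chart of a top vertex, and is a multiple of $\chi^{b(q)}$. Thus $X$ satisfies $\Se2$.

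Let $w,w'$ be the neighbours of $u$ on the hexagon. They are joined by a path on which $h=2$. By \eqref{eq:path}, the degree one generators $t_{uw}(q_0)$ and $t_{uw'}(q_0)$ have the same image in $U$. In $W$ they could only be identified through relations of degree one. The nontrivial relations (R1) have degree at least three, and each relation (R2) involves a single edge.

Finally, the degree of a relation (R3) is at least the difference between the extreme values of $b_v(q)$ on its facet. If the facet contains $u$, it also contains a vertex with $h=1$, and this difference is either $0$ or at least $2$. So no relation of degree one links $[u,w]$ to another edge, and $t_{uw}(q_0)\neq t_{uw'}(q_0)$ in $W$.
\end{example}

\section{Polyhedra revisited}\label{sec:polyhedra}

\subsection{Vertex and edge parameters}
Let $N$ and $M$ be dual lattices, and let $P\subseteq N_\RR$ be a rational polyhedron with a vertex. We return to $S=\cone(P)^\vee\cap(M\oplus\ZZ)$ with $R=[0,1]$, and write $U(P)$ for the base of the initial extension. By Theorem~\ref{th:exist} and the uniqueness of initial objects, the semigroup $\widetilde T$ of \cite{ACF1} is $U(P)^\tf$.

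Theorem~\ref{th:main}(ii) applies, with $b_v(c)=[c,-\lfloor\pair{v,c}\rfloor]$. Let $n_v\geq1$ be minimal with $n_vv\in N$. Then $M_v=\ZZ/n_v$, and $\lambda_v\in\{0,1\}$ is the carry of addition modulo $n_v$. By (R0) we have $\beta_v(i)=i\beta_v(1)$ for $0\leq i<n_v$ in $M_v\times_{s_v}W$. Therefore
\[
s_v(p,q)=\lambda_v(p,q)\cdot s_v
\]
for a single generator $s_v$, which is $0$ for lattice vertices. This recovers the vertex parameters of \cite{ACF1}. Example~\ref{ex:veronese}, whose polyhedron is a point, shows that one parameter per vertex is not enough when $T$ has higher rank. The $t_{vw}(c)$ lift the edge generators of \cite[Section~3]{ACF2}.

For $z\in\RR$ we write $z^\pm:=\max\{0,\pm z\}$.

\begin{corollary}\label{cor:lattice}
Let $P$ be a lattice polyhedron. Then $U(P)$ has one generator $t_e$ for each compact edge, of degree equal to its lattice length. The defining relations are
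\begin{equation}\label{eq:loop}
\textstyle\sum_{e\subset F}\pair{d_e,c}^+\,t_e=\sum_{e\subset F}\pair{d_e,c}^-\,t_e
\end{equation}
for all compact two-faces $F$ and all $c\in M$. Here the $d_e$ are the primitive edge directions, oriented along the boundary of $F$.
\end{corollary}

\begin{proof}
All $s_v$ vanish. Let $d$ be the primitive direction from $v$ to an adjacent vertex $w$. By (R0) and (R2), $t_{vw}$ is additive on $\{c:\pair{d,c}\geq0\}$ and vanishes on $\{c:\pair{d,c}\leq0\}$. So $t_{vw}(c)=\pair{d,c}^+t$, and likewise $t_{wv}(c)=\pair{d,c}^-t'$. Taking $\pair{d,p}=1$ and $q=-p$ in (R2) gives $t=t'$. Conversely, these formulas imply (R0) and (R2), and they turn (R3) into \eqref{eq:loop}.
\end{proof}

\begin{example}\label{ex:polygon}
For a lattice polygon with $n$ edges, $U(P)$ is the image of $\NN^n$ in the cokernel of $M\to\ZZ^n$, $c\mapsto(\pair{d_e,c})_e$. In particular, it is cancellative.

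For the triangle with vertices $(1,0)$, $(0,1)$, $(-1,-1)$, the cokernel is $\ZZ\oplus\ZZ/3$, whereas $\widetilde T=\NN$. So $(\widetilde T,\widetilde S)$ is not initial among all cancellative extensions. The torsion freeness presupposed in \cite[Subsection~2.5]{ACF1} is thus essential for their theorem.
\end{example}

\subsection{Realizing every semigroup}
In the discrete setup, $U$ is finitely generated and maps to $\NN$ with trivial kernel. There is no other restriction.

\begin{theorem}\label{th:realize}
Let $A\neq0$ be a finitely generated semigroup, and let $\deg:A\to\NN$ have trivial kernel. Then there is a three-dimensional lattice polytope $P$ with a degree preserving isomorphism $U(P)\cong A$.
\end{theorem}

By Example~\ref{ex:polygon}, lattice polytopes of smaller dimension do not suffice. All two-faces in the construction have the following shape.

\begin{lemma}\label{lem:polygon}
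Let $F\subset\RR^2$ be a lattice polygon bounded by a horizontal edge $h$, a chain of edges $e_i$ with directions $(1,k_i)$ where $k_i\in\NN$, and vertical edges $l$ and $l'$, with $l$ at least as long as $l'$. We allow $l'$ to be missing and then put $t_{l'}=0$. The relations \eqref{eq:loop} for $F$ are equivalent to
\[
\textstyle t_h=\sum_i t_{e_i}\qquad\text{and}\qquad t_l=t_{l'}+\sum_ik_it_{e_i}.
\]
\end{lemma}

\begin{proof}
These are the relations for $c=[1,0]$ and $c=[0,1]$. Substitute them into \eqref{eq:loop} for any $c=[c_1,c_2]$. On the two sides, $t_{e_i}$ gets the coefficients $(c_1+k_ic_2)^\pm+c_1^\mp+k_ic_2^\mp$, which are equal. The coefficient of $t_{l'}$ is $|c_2|$ on both sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:realize}]
\emph{Step 1. A normal form.}
By R\'edei's theorem \cite[Chapter~I]{Ogu}, $A$ has a finite presentation with nonzero generators. We may assume that there is at least one relation, possibly a trivial one, and that both sides of each relation are nonempty. Replace each occurrence of a generator in a relation by a new copy, and add the relation equating the copy with the original. After a suitable numbering, $A$ has nonzero generators $x_1,\dots,x_n$ and relations
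\begin{equation}\label{eq:normal}
\textstyle\sum_{i\in I_j}x_i=\sum_{i\in I_j'}x_i\qquad(j=1,\dots,m),
\end{equation}
where $I_j$ and $I_j'$ are disjoint nonempty intervals.

\smallskip\noindent\emph{Step 2. The polytope.}
Form a grid on a rectangle $\Pi=[0,X_n]\times[0,Y_m]$, with lines $x=X_i$ and $y=Y_j$ where $X_0=Y_0=0$. The $i$-th column has width $\deg x_i$, and the height of the $j$-th row is the degree of the $j$-th relation. In row $j$, the cells in the columns of $I_j$ form a square, and so do those in the columns of $I'_j$. We call these $2m$ squares \emph{blocks}. Subdivide the grid by drawing the diagonal of direction $(1,1)$ in each block. All vertices of the subdivision are lattice points.

For a block $D=[\alpha,\alpha+\ell]\times[\gamma,\gamma+\ell]$ put $\phi_D(x,y):=\min\{\ell,\max\{0,x-\alpha,y-\gamma\}\}$. This function is non-decreasing in both variables and affine on each cell of the subdivision. It is strictly convex across the diagonal of $D$, and all its other breaks lie on grid lines. So, for a large integer $K$,
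\[
f:=\sum_D\phi_D+K\sum_{i<n}(x-X_i)^++K\sum_{j<m}(y-Y_j)^+
\]
is convex on $\Pi$, its domains of linearity are exactly the cells, and its partial slopes are positive integers. Define the lattice polytope
\[
P:=\{(x,y,z):(x,y)\in\Pi,\ f(x,y)\leq z\leq f(X_n,Y_m)\}.
\]
Its two-faces are the lower faces, four side faces, and a top rectangle. The lower faces project to the cells by lattice isomorphisms. We compute $U(P)$ by Corollary~\ref{cor:lattice}.

\smallskip\noindent\emph{Step 3. The lower faces.}
Lemma~\ref{lem:polygon} applies to every cell, and gives the following relations.
\begin{itemize}
\item All horizontal and diagonal edges in column $i$ have the same generator. Call it $x_i$. Its degree is the width of the column.
\item In a block with columns $a,\dots,b$, the edge on the line $x=X_i$ below the diagonal has generator $x_a+\dots+x_i$. The one above the diagonal has generator $x_{i+1}+\dots+x_b$. In particular, both vertical sides of the block have generator $x_a+\dots+x_b$.
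\item The two vertical sides of a cell outside the blocks have the same generator.
\end{itemize}
Eliminating everything except the $x_i$ leaves exactly \eqref{eq:normal}. So the lower edges and lower faces give a presentation of $A$.

\smallskip\noindent\emph{Step 4. The other faces add nothing.}
There are seven further edges: four on the top, and one above each corner of $\Pi$ other than $(X_n,Y_m)$. Lemma~\ref{lem:polygon} applies to the side faces, and expresses their generators as sums of lower generators. Opposite top edges get the same value in $A$, so the relations of the top rectangle hold.

Only the edge above $(0,0)$ receives two expressions. They are the sums $\sum_e\pair{d_e,z}\,t_e$ along the two boundary paths from $(0,0)$ to $(X_n,Y_m)$. The function $f$ increases along every lower edge oriented to the right, upwards, or diagonally upwards. So relation \eqref{eq:loop} for $c=z$ says that such a sum is unchanged when a monotone path is moved across a cell. One boundary path is turned into the other by moving it across all cells, row by row from the bottom, and within each row from right to left. In a cut grid cell, we cross the lower piece first. Hence the two expressions agree in $A$, and $U(P)\cong A$.
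\end{proof}

\begin{remark}
\begin{enumerate}
\item Every nonzero pointed affine semigroup is the semigroup $\widetilde T$ of a three-dimensional lattice polytope. In particular, the rays and facets asked about in \cite[Question~7.8]{ACF1} obey no general restriction.
\item The copying of generators in Step~1 is similar to the one in \cite{CNS}, where every toric semigroup is obtained from a tropical map to some orthant $\RR^n_{\geq0}$. Question~C there asks whether $n$ can be bounded. The graph of Step~2 is such a map with $n=2$. By Step~3, the edge lengths that close up around all cells correspond to the homomorphisms from $A$, and they determine non-negative vertex positions. So $n=2$ suffices.
\end{enumerate}
\end{remark}

\section{Saturated extensions}\label{sec:toric}

We call a semigroup \emph{toric} if it is finitely generated, pointed, torsion free, and saturated in its group. Let $(T,S)$ be a free pair in the discrete setup with $S$ toric and $T$ of any rank. An extension $(A,E)$ is \emph{toric} if $E$ is. By Theorem~\ref{th:realize}, none of the initial objects of Theorem~\ref{th:exist} has to be toric.

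\subsection{A criterion}
For $q\in Q$ and $n\geq1$, define $\tl_n(q)\in U$ by $n\tb(q)=\tb(nq)+\tl_n(q)$. Call $\xi\in H:=\Hom(U,\NN)$ \emph{normal} if $\xi(\tl_n(q))<n$ for all $q$ and $n$.

\begin{lemma}\label{lem:toric}
An extension $(A,E)$ with classifying map $f$ is toric if and only if $A$ is toric and $\xi\circ f$ is normal for the primitive generator $\xi$ of each ray of the dual cone $A^\vee$.
\end{lemma}

\begin{proof}
If $E$ is toric, then $A=E\cap A^\gp$ by freeness, so $A$ is toric. Assume now that $A$ is toric. Then $E$ is finitely generated, pointed, and torsion free. An element of $E^\gp$ with a positive multiple in $E$ maps into $S$. So it has the form $\beta(q)+x$ with $q\in Q$ and $x\in A^\gp$. Its $n$-th multiple lies in $E$ if and only if $f\tl_n(q)+nx\in A$.

If all $\xi f$ are normal, this forces $\xi(x)>-1$ for each $\xi$. Hence $x\in A$, and $E$ is saturated. If instead $\xi f\tl_n(q)\geq n$ for some $\xi$, $q$, and $n$, choose $x$ with $\xi(x)=-1$ that is positive on all other rays of $A^\vee$. Then $\beta(q)+x\notin E$, but its $n$-th multiple lies in $E$.
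\end{proof}

\subsection{The initial toric extension}
The semigroup $H$ is toric by Proposition~\ref{prop:fg}. Let $C\subseteq\Hom(U,\RR)$ be the cone spanned by the normal elements of its Hilbert basis. Every summand of a normal element is normal, so $C$ contains all normal elements. By Lemma~\ref{lem:toric}, it contains $f^*(A^\vee)$ for every toric extension, and in particular $\pi^*(T^\vee)$. Let $C_0$ be the smallest face of $C$ containing $\pi^*(T^\vee)$, and put
\[
T^\sat:=\Hom(C_0\cap H,\NN).
\]
Evaluation and restriction give a factorization $U\to T^\sat\to T$ of $\pi$.

\begin{theorem}\label{th:toric}
The base change of $(U,\widetilde S)$ to $T^\sat$ is an initial object in the category of toric extensions of $(T,S)$.
\end{theorem}

\begin{proof}
The semigroup $T^\sat$ is toric with dual cone $C_0$. An element in the kernel of $T^\sat\to T$ cuts out a face of $C_0$ containing $\pi^*(T^\vee)$, so it is zero. Thus we obtain an extension. The primitive ray generators of $C_0$ are normal elements of the Hilbert basis of $H$, so the extension is toric by Lemma~\ref{lem:toric}.

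Let $(A,E)$ be a toric extension with classifying map $f$. Since $f^*(A^\vee)\subseteq C$, the preimage of $C_0$ is a face of $A^\vee$, and it contains the image of $T^\vee$. Every proper face of $A^\vee$ is cut out by a nonzero element of $A$, and $A\to T$ has trivial kernel. So this face is all of $A^\vee$. Dualizing $f^*:A^\vee\to C_0$ shows that $f$ factors through $T^\sat$.

Finally, the image of $U$ spans $(T^\sat)^\gp\otimes\mathbb Q$, and $A$ and $T$ are torsion free. So the factorization is unique, and it lies over $T$.
\end{proof}

\begin{example}
For the pair of a rational polyhedron, let $v$ be a vertex at which $c\in Q$ is minimal. Then $\tl_n(c)=\lfloor n\theta\rfloor\,s_v$, where $\theta=\pair{v,c}-\lfloor\pair{v,c}\rfloor$. At each non-lattice vertex the value $\theta=1-1/n_v$ occurs. Taking $n=n_v$, we see that $\xi$ is normal if and only if $\xi(s_v)\in\{0,1\}$ for all $v$. These are the values that the vertex parameters take on the summands of lattice friendly decompositions in \cite[Section~9]{ACF1}.
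\end{example}

\end{document}
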